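\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\free}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of spatial mixing for the Potts model on trees]
{A short proof of near optimal weak and strong spatial mixing for the
anti-ferromagnetic Potts model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof that the anti-ferromagnetic $q$-state Potts
model with edge weight $w\in[0,1)$ has weak and strong spatial mixing on trees of
maximum degree $d+1$ whenever $w\geq 1-\frac{q}{d+3}$. This contains both main
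theorems of Bencs, Berrekkal and Regts~\cite{BBR}, with a smaller constant and
without their restrictions on $d$ in terms of $q$.

\medskip
\noindent
{\bf Keywords:} anti-ferromagnetic Potts model, spatial mixing, trees, Hellinger
distance
\end{abstract}

\maketitle

\section{Introduction}

Fix the colors of some vertices of a tree of maximum degree $d+1$, and extend this
at random to a proper $q$-coloring. How much does the color of the root depend on
fixed colors that lie far away? If all fixed vertices are far from the root, then
the dependence dies out for $q\geq d+2$, by a theorem of Jonasson~\cite{Jonasson}.
This is \emph{weak spatial mixing}. \emph{Strong spatial mixing} asks for the same
conclusion when vertices close to the root may be fixed too. Chen, Liu, Mani and
Moitra~\cite{CLMM} proved it for $q\geq d+4$, improving on the bound $q>1.59d$
of~\cite{EGHSV}.

The anti-ferromagnetic Potts model allows monochromatic edges, but charges a factor
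$w\in[0,1)$ for each of them. Here the critical value is $w=1-\frac{q}{d+1}$.
Following partial results in~\cite{GGY,dBBR,BdBBR,CLMM,BBR}, Wu, Xu and
Yang~\cite{WXY} recently showed that this is the exact threshold for uniqueness of
the Gibbs measure on the regular tree. Their theorem does not allow fixed vertices
near the root. For strong spatial mixing with general $q$, the best result near the
threshold that we know of is due to Bencs, Berrekkal and Regts~\cite{BBR}. They
consider $q\geq 3$ and the range
\begin{equation}\label{eq:BBR}
1>w\geq 1-\frac{q}{d+1}\left(1-\frac{K}{d+1}\right).
\end{equation}
Their first main theorem gives strong spatial mixing in this range, for an absolute
constant $K$, when $d+1\geq\frac{e-1/2}{e-1}q$. Their second gives weak spatial
mixing when $d\geq q+2$, with a uniformly bounded $K=K(q,d)$ whose limit superior as
$d\to\infty$ is $5e/2$.

The purpose of this note is to obtain both theorems from one short induction.

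\subsubsection*{Definitions}
Write $\mathcal{T}_{d+1}$ for the family of finite rooted trees $(T,v)$ in which
every vertex has at most $d$ children. A \emph{boundary condition} is a map
$\tau:\Lambda\to[q]=\{1,\dots,q\}$, where $\Lambda\subseteq V(T)\setminus\{v\}$.
Vertices in $\Lambda$ are \emph{fixed} and the others are \emph{free}. A coloring
$V(T)\to[q]$ with $k$ monochromatic edges has weight $w^k$. Under
$\prob_{T;w}[\,\cdot\mid\tau]$, the random coloring $\Phi$ is an extension of $\tau$
chosen with probability proportional to its weight. For $w=0$ we put $0^0=1$ and
only consider boundary conditions that extend to a proper coloring. For two boundary
conditions $\tau,\tau'$ on the same set $\Lambda$, let
$\Delta_{\tau,\tau'}\subseteq\Lambda$ be the set where they differ. The distance to
the empty set is infinite.

\begin{definition}
Let $C>0$ and $r\in(0,1)$. The Potts model on $\mathcal{T}_{d+1}$ has \emph{weak
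spatial mixing} (WSM) with constant $C$ and rate $r$ if
\[
\bigl|\prob_{T;w}[\Phi(v)=i\mid\tau]-\tfrac1q\bigr|\leq Cr^{\dist(v,\Lambda)},
\]
and \emph{strong spatial mixing} (SSM) with constant $C$ and rate $r$ if
\[
\bigl|\prob_{T;w}[\Phi(v)=i\mid\tau]-\prob_{T;w}[\Phi(v)=i\mid\tau']\bigr|
\leq Cr^{\dist(v,\Delta_{\tau,\tau'})},
\]
for all $(T,v)\in\mathcal{T}_{d+1}$, all boundary conditions
$\tau,\tau':\Lambda\to[q]$ and all $i\in[q]$.
\end{definition}

\subsubsection*{Main result}
\begin{theorem}\label{thm:main}
Let $q\geq2$ and $d\geq1$ be integers, and let $w\in[0,1)$ satisfy
\[
w\geq 1-\frac{q}{d+3}.
\]
Then the $q$-state Potts model at parameter $w$ on $\mathcal{T}_{d+1}$ has SSM and
WSM, with constant $C=6$ and rate $r=1-\frac{1-w}{10q}$.
\end{theorem}

Since $(d-1)(d+3)\leq(d+1)^2$, we have
$\frac{1}{d+1}\bigl(1-\frac{2}{d+1}\bigr)\leq\frac{1}{d+3}$. So the theorem covers
the range~\eqref{eq:BBR} for every $K\geq2$, and in particular for $K=5e/2$. It
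therefore implies both main theorems of~\cite{BBR}. It also removes the condition
$d+1\geq\frac{e-1/2}{e-1}q$, which was left as an open problem there.

\begin{remark}
For $w=0$ the theorem gives SSM for proper colorings when $q\geq d+3$, one color
fewer than in~\cite{CLMM}. The root may also be allowed to have $d+1$ children; see
Remark~\ref{rem:root}.
\end{remark}

\subsection{Approach and organization}
We show that the tree recursion contracts a weighted Euclidean distance between the
square roots of the marginals. This strategy comes from earlier work. Contraction in
the $2$-norm was used in~\cite{EGHSV}, and~\cite{CLMM} combined it with weights on
the vertices and a potential function of Lu and Yin~\cite{LY}. Our function
$\varphi$ in Section~\ref{sec:contraction} is a variant of that potential. The
square roots of the unnormalized marginals, and the factor $1/e$ in the contraction
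estimate, are taken from~\cite{BBR}, whose authors also suggested that weights as
in~\cite{CLMM} might remove their restriction on $d$.

The proof in~\cite{BBR} first factorizes the Jacobian of the recursion and estimates
it along a segment. It then controls the resulting weights using one-step and
two-step bounds on the marginals, an extremal problem for products, and an
optimization over the number of free children. We replace these steps by two
observations. First, in suitable coordinates the product over the children is a
Gaussian function, so its Lipschitz constant can be read off. Second, the inequality
$e^{1-s}\geq2-s$ gives a lower bound on the normalizing sum that is \emph{additive}
over the children, and the weights can be chosen so that this same sum appears in
the contraction estimate. The only a priori bound on the marginals that we need is
then the union bound.

Section~\ref{sec:setup} turns these observations into two propositions and deduces
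Theorem~\ref{thm:main} from them. The propositions are proved in
Sections~\ref{sec:contraction} and~\ref{sec:weights}, and
Section~\ref{sec:conclusion} contains some closing remarks. No result from the
literature is used in the proofs.

\section{Setup and proof of the main result}\label{sec:setup}

Put $\theta=1-w\in(0,1]$, so that the hypothesis of Theorem~\ref{thm:main} reads
$q\geq\theta(d+3)$. Fix $(T,v)\in\mathcal{T}_{d+1}$ and boundary conditions
$\tau,\tau':\Lambda\to[q]$. A prime indicates that a quantity is computed with
$\tau'$ in place of $\tau$.

\subsection{The recursion and the two ingredients}
For a vertex $u$, let $T_u$ be the subtree consisting of $u$ and its descendants.
Let $p_u$ be the distribution of the color of $u$ in the Potts model on $T_u$, with
the restriction of $\tau$ as boundary condition. If $u$ is fixed, this is the point
mass at $\tau(u)$. If $u$ is free and receives color $i$, then each child $c$
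contributes the total weight of $T_c$ times $1-p_c(i)+wp_c(i)$. Hence, for free $u$,
\[
p_u(i)=\frac{R_u(i)}{S_u},\qquad\text{where}\quad
R_u(i)=\prod_{c\text{ child of }u}\bigl(1-\theta p_c(i)\bigr)
\quad\text{and}\quad S_u=\sum_{i=1}^q R_u(i).
\]
For any set $A$ of children of $u$, the union bound gives
\begin{equation}\label{eq:union}
\sum_{i=1}^q\prod_{c\in A}\bigl(1-\theta p_c(i)\bigr)
\geq\sum_{i=1}^q\Bigl(1-\theta\sum_{c\in A}p_c(i)\Bigr)
=q-\theta|A|\geq\theta\,(d+3-|A|).
\end{equation}
In particular $3\theta\leq S_u\leq q$. For free $u$ we define
$m_u=\theta/\min\{S_u,S_u'\}$. As $R_u(i),R_u'(i)\leq1$, we have
\begin{equation}\label{eq:m}
\theta/q\leq m_u\leq 1/3
\qquad\text{and}\qquad
\theta p_u(i),\ \theta p_u'(i)\leq m_u\quad\text{for all }i\in[q].
\end{equation}
We compare the two marginals at $u$ by their squared Hellinger distance
\[
D_u=\sum_{i=1}^q\Bigl(\sqrt{p_u(i)}-\sqrt{p_u'(i)}\Bigr)^2
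=2-2\sum_{i=1}^q\sqrt{p_u(i)p_u'(i)}.
\]
Finally, for $0\leq x<1$ let
\[
\eta(x)=\sum_{k\geq0}\frac{x^k}{k+1},
\qquad\text{so that}\qquad 1-x=e^{-x\eta(x)}.
\]
The function $\eta$ is increasing and $1\leq\eta(x)\leq\frac1{1-x}$. The \emph{local
weight} of a free vertex $u$ is
\[
\lambda_u=2-\eta(m_u),
\]
which is positive since $m_u\leq1/3$. We write $\free(u)$ for the set of free
children of $u$.

\begin{proposition}\label{prop:contraction}
If $u$ is free and $\tau,\tau'$ agree on the fixed children of $u$, then
\[
D_u\leq\frac{m_u}{e}\sum_{c\in\free(u)}\lambda_c\,\frac{D_c}{1-2m_c}.
\]
\end{proposition}

\begin{proposition}\label{prop:weights}
If $u$ is free, then
\[
\frac{m_u}{e}\sum_{c\in\free(u)}\lambda_c\leq1-\frac{6}{e}\,m_u.
\]
\end{proposition}

These two bounds give a contraction because $6/e>2$.

\subsection{Inductive proof of SSM and WSM}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
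Let $\rho=1-\frac{\theta}{5q}$. We show by induction on $n\geq0$ that if $u$ is
free, and $\tau,\tau'$ agree on all fixed vertices of $T_u$ within distance $n$ of
$u$, then
\begin{equation}\label{eq:induction}
D_u\leq6\rho^n(1-2m_u).
\end{equation}
For $n=0$ this holds because $D_u\leq2$ and $m_u\leq1/3$. For $n\geq1$, the
induction hypothesis applies with $n-1$ to every free child of $u$. By
Propositions~\ref{prop:contraction} and~\ref{prop:weights} and the inequality
$6/e>2+1/5$,
\[
D_u\leq6\rho^{n-1}\,\frac{m_u}{e}\sum_{c\in\free(u)}\lambda_c
\leq6\rho^{n-1}\Bigl(1-\frac6e\,m_u\Bigr)
\leq6\rho^{n-1}\Bigl(1-\frac{m_u}{5}\Bigr)(1-2m_u).
\]
Since $m_u\geq\theta/q$, this proves~\eqref{eq:induction}.

For SSM we may assume that $\tau\neq\tau'$. Let
$\ell=\dist(v,\Delta_{\tau,\tau'})\geq1$ and apply~\eqref{eq:induction} to the root
with $n=\ell-1$. As $\sqrt\rho\leq r$ and $r\geq19/20$, we get
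\[
|p_v(i)-p_v'(i)|\leq2\Bigl|\sqrt{p_v(i)}-\sqrt{p_v'(i)}\Bigr|
\leq2\sqrt{D_v}\leq2\sqrt6\,r^{\ell-1}\leq6r^\ell.
\]
For WSM, apply this to $\tau'=\pi\circ\tau$ and average over all permutations $\pi$
of $[q]$. By symmetry the average of $p_v'(i)$ is $1/q$, and
$\dist(v,\Delta_{\tau,\tau'})\geq\dist(v,\Lambda)$ for every $\pi$.
\end{proof}

\section{A bound on one step of the recursion}\label{sec:contraction}

For a free vertex $u$ and a color $i$, we separate the fixed children from the free
ones by writing $R_u(i)=a_ie^{-s_i}$, where
\begin{equation}\label{eq:split}
a_i=\prod_{c\text{ fixed child of }u}\bigl(1-\theta p_c(i)\bigr)\in[0,1],
\qquad
s_i=-\sum_{c\in\free(u)}\log\bigl(1-\theta p_c(i)\bigr)\geq0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Let $\varphi(t)=\sqrt{-\log(1-t^2)}$ for $0\leq t<1$. We first claim that
\begin{equation}\label{eq:phi}
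\Bigl(\frac{d\varphi}{dt}\Bigr)^2=\frac{1}{(1-t^2)^2\,\eta(t^2)}
\leq\frac{1}{(1-m)^2\,\eta(m)}\leq\frac{2-\eta(m)}{1-2m}
\qquad\text{for }0<t^2\leq m\leq\tfrac13.
\end{equation}
The equality follows by differentiating. The first inequality holds because $1-x$
and $(1-x)\eta(x)=1-\sum_{k\geq1}\frac{x^k}{k(k+1)}$ are both positive and
decreasing on $[0,1)$. The second holds because $0\leq\eta(m)-1\leq\frac{m}{1-m}$,
so that
\[
\eta(m)\bigl(2-\eta(m)\bigr)=1-\bigl(\eta(m)-1\bigr)^2
\geq1-\frac{m^2}{(1-m)^2}=\frac{1-2m}{(1-m)^2}.
\]

Now fix a color $i$, and let $z\in\R^{\free(u)}$ have coordinates
$z_c=\varphi\bigl(\sqrt{\theta p_c(i)}\bigr)$. Then $s_i=\|z\|^2$ in the Euclidean
norm, and so
\[
\sqrt{R_u(i)}=\sqrt{a_i}\,e^{-\|z\|^2/2}.
\]
The gradient of $y\mapsto e^{-\|y\|^2/2}$ has squared norm
$\|y\|^2e^{-\|y\|^2}\leq1/e$ everywhere, and $a_i=a_i'\leq1$ by assumption. Using
the mean value theorem twice, the second time with~\eqref{eq:m} and~\eqref{eq:phi},
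we obtain
\begin{equation}\label{eq:color}
\Bigl(\sqrt{R_u(i)}-\sqrt{R_u'(i)}\Bigr)^2\leq\frac1e\,\|z-z'\|^2
\leq\frac\theta e\sum_{c\in\free(u)}\frac{\lambda_c}{1-2m_c}
\Bigl(\sqrt{p_c(i)}-\sqrt{p_c'(i)}\Bigr)^2.
\end{equation}
It remains to normalize. Expanding the squares, as in the proof of the
Dunkl--Williams inequality~\cite{DW}, gives
\[
\sum_{i=1}^q\Bigl(\sqrt{R_u(i)}-\sqrt{R_u'(i)}\Bigr)^2
=\Bigl(\sqrt{S_u}-\sqrt{S_u'}\Bigr)^2+\sqrt{S_uS_u'}\,D_u
\geq\frac{\theta}{m_u}\,D_u.
\]
Summing~\eqref{eq:color} over $i$ and multiplying by $m_u/\theta$ completes the
proof.
\end{proof}

\section{A bound on the sum of the local weights}\label{sec:weights}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We use the notation~\eqref{eq:split}. Since $e^{1-s}\geq2-s$ for all real $s$,
\[
eR_u(i)\geq a_i(2-s_i)\geq2a_i-s_i.
\]
The vertex $u$ has at most $d-|\free(u)|$ fixed children, so~\eqref{eq:union} gives
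$\sum_ia_i\geq\theta\,(3+|\free(u)|)$. By~\eqref{eq:m} and the monotonicity of
$\eta$,
\[
\sum_{i=1}^qs_i=\sum_{c\in\free(u)}\sum_{i=1}^q\theta p_c(i)\,
\eta\bigl(\theta p_c(i)\bigr)\leq\theta\sum_{c\in\free(u)}\eta(m_c).
\]
Therefore
\[
\frac{eS_u}{\theta}\geq6+\sum_{c\in\free(u)}\bigl(2-\eta(m_c)\bigr)
=6+\sum_{c\in\free(u)}\lambda_c.
\]
The same bound holds for $S_u'$. Hence $e/m_u\geq6+\sum_{c\in\free(u)}\lambda_c$,
which is the assertion.
\end{proof}

\begin{remark}\label{rem:root}
Suppose that the root $v$ has $d+1$ children. Then~\eqref{eq:union} still gives
$S_v,S_v'\geq2\theta$, the proof of Proposition~\ref{prop:contraction} is unchanged,
and Proposition~\ref{prop:weights} holds at $v$ with $4$ in place of $6$.
Applying~\eqref{eq:induction} to the children of $v$ gives $D_v\leq6\rho^{\ell-2}$
for $\ell=\dist(v,\Delta_{\tau,\tau'})\geq2$. So SSM and WSM hold for all rooted
trees of maximum degree at most $d+1$.
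\end{remark}

\section{Concluding remarks and questions}\label{sec:conclusion}

The number $3$ in Theorem~\ref{thm:main} was chosen for convenience. If
$q\geq\theta(d+\kappa)$ for some real $\kappa>e$, then $m_u\leq1/\kappa<1/2$, and
Proposition~\ref{prop:weights} holds with $2\kappa$ in place of $6$. Since
$2\kappa/e>2$, the induction goes through with other values of $C$ and $r$.

Our argument does not reach the threshold itself. One source of loss is that the
single number $m_u$ bounds $\theta p_u(i)$ for all colors at once. Can a more
careful treatment of the individual colors give SSM for proper colorings with
$q=d+2$? And does SSM hold for every $w\in[0,1)$ with $w>1-\frac{q}{d+1}$, as
uniqueness does by~\cite{WXY}?

\end{document}
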